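\documentclass[reqno,11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\mat}{\mathbf}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Low-degree factors of random polynomials: a short proof]{A short proof of the O'Rourke--Wood bound\\ for low-degree factors of random polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
O'Rourke and Wood showed that a random monic polynomial with integer coefficients is unlikely to have a low-degree factor, provided that its roots are bounded and no fixed point is likely to be a root. We give a short, self-contained proof of their theorem. For roots of degree at most $k$ and a disk of radius $M\ge 1$, the proof also replaces their factor $(eM)^{k^2}$ by $\binom{3k}{k}M^{k(k+1)/2}$, in which the exponent of $M$ is best possible.
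\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

How likely is a random monic polynomial with integer coefficients to have a factor of small degree? When the degree is fixed and the coefficients are drawn uniformly from a long interval, van der Waerden \cite{vdW} showed that there is usually no proper factor at all. Odlyzko and Poonen \cite{OP} conjectured the same for polynomials of large degree $n$ with $0/1$ coefficients and constant term $1$. In that model, Konyagin \cite{Kon} ruled out factors of degree up to $cn/\log n$. Breuillard and Varj\'u \cite{BV} proved the conjecture under the Riemann hypothesis for Dedekind zeta functions, and a recent preprint of Kogler \cite{Kog} gives an unconditional proof.

These results concern independent coefficients. O'Rourke and Wood \cite{OW} found a criterion that allows arbitrary dependence: low-degree factors are rare whenever the roots are bounded and $\sup_z\Prob(f(z)=0)$ is small, a condition they call \emph{pointwise delocalization}. The criterion applies in particular to characteristic polynomials of random matrices. For example, Eberhard \cite[Section 2]{Eb} uses it to dispose of the small factors in his unconditional irreducibility theorem for such polynomials. In this note, we give a simpler proof of the criterion.

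Recall that the \emph{minimal polynomial} of an algebraic number $\alpha$ is the monic rational polynomial of least degree vanishing at $\alpha$, and that its degree is called the \emph{degree} of $\alpha$. We need two textbook facts (see \cite[Sections 9.3 and 13.2]{DF}). The minimal polynomial is irreducible and divides every rational polynomial that vanishes at $\alpha$. By Gauss's lemma, a monic rational divisor of a monic integer polynomial has integer coefficients.

\subsection{The model}

\begin{definition}\label{def:model}
A \emph{random monic integer polynomial} of degree $n$ is a polynomial $f(z)=z^n+\xi_{n-1}z^{n-1}+\dots+\xi_0$, where $(\xi_0,\dots,\xi_{n-1})$ is a random vector in $\mathbb{Z}^n$ with any distribution.
\end{definition}

\subsection{Main results}

Write $D_M:=\{z\in\mathbb{C}:|z|\le M\}$, and set
\begin{equation}\label{eq:C}
C(k,M):=
\begin{cases}
\binom{3k}{k}M^{k(k+1)/2} & \text{if } M\ge 1,\\[2pt]
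1 & \text{if } 0<M<1.
\end{cases}
\end{equation}

\begin{theorem}\label{thm:main}
Let $f$ be a random monic integer polynomial of degree $n$, let $M>0$, and let $1\le k\le n$ be an integer. Suppose that $\Omega\subseteq D_M$ and $p\in[0,1]$ satisfy $\Prob(f(z)=0)\le p$ for every $z\in\Omega$. Then the probability that $f$ has a root in $\Omega$ of algebraic degree at most $k$ is at most
\begin{equation}\label{eq:main}
p\,C(k,M)+\Prob(f\text{ has a root outside }D_M).
\end{equation}
In particular, this holds with $C(k,M)$ replaced by
\begin{equation}\label{eq:OW}
(eM)^{k^2}\ \text{ if } k\ge 2 \text{ and } M\ge 1/e,
\qquad
3M\ \text{ if } k=1 \text{ and } M\ge 1/3.
\end{equation}
\end{theorem}

The last assertion is the main theorem of O'Rourke and Wood \cite[Theorem 1.7]{OW}.

\begin{remark}\label{rem:range}
In \cite{OW}, the bounds \eqref{eq:OW} are stated for all $M>0$, although the proof there assumes $M\ge 1$ (see \cite[Lemma 4.5]{OW}). Some restriction is needed. If $f(z)=z^n$, $\Omega=\{0\}$, and $p=1$, then the event in the theorem is certain and the second term of \eqref{eq:main} vanishes, so the factor multiplying $p$ must be at least $1$. This forces $M\ge 1/e$ when $k\ge2$, and $M\ge 1/3$ when $k=1$. Thus Theorem~\ref{thm:main} contains the original statement for every pair $(k,M)$ for which that statement is true.
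\end{remark}

\subsection{Comparison with earlier work}

The strategy of listing the possible low-degree roots and taking a union bound is that of \cite{OW}, where Melanie Matchett Wood is credited with key ideas. The list in \cite{OW} is made one degree at a time, by bounding each coefficient separately, as in Kronecker's classical finiteness argument \cite{Kr}. This leads to the quantity
\begin{equation}\label{eq:oldsum}
\sum_{d=1}^k d\prod_{j=1}^d\left(2\binom{d}{j}M^j+1\right).
\end{equation}
It is then estimated by two applications of Stirling's formula, separate checks in small degrees, and a calculus argument for the sum.

Our proof never meets \eqref{eq:oldsum}. Testing one root of each minimal polynomial removes the factor $d$. Multiplying the minimal polynomial by $z^{k-d}$ removes the sum. Finally, taking a logarithm shows that each coefficient is confined to a short interval by the preceding ones. The product of the resulting bounds is exactly $C(k,M)$.

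The last device is a form of Newton's identities, and its use for counting polynomials is not new. Dubickas and Konyagin \cite{DK} and Dubickas \cite{Du} count polynomials of small Mahler measure or small house through their power sums, and Feldheim and Sen \cite{FS} apply this method to random polynomials with independent coefficients. It is also standard in computer enumeration; see Kedlaya \cite{Ked}. The point of this note is that the crudest form of the method, applied to all degrees at once, already gives the whole theorem of \cite{OW} with a better bound. We use no result from these papers.

\subsection{Overview and outline}

Section~\ref{sec:examples} contains an application to random matrices and an example showing that the exponent of $M$ in \eqref{eq:C} cannot be lowered. Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}, which does not depend on Section~\ref{sec:examples}.

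\subsection{Notation}

Irreducibility is always over $\mathbb{Q}$, and $|S|$ is the cardinality of a set $S$. Logarithms are natural, and $o(1)$ refers to the limit $n\to\infty$.

\section{Example applications of the main results}\label{sec:examples}

\subsection{Random matrices with independent signs}

Let $\mat M_n$ be an $n$ by $n$ matrix with independent entries uniform on $\{+1,-1\}$, and let $f$ be its characteristic polynomial. A theorem of Bourgain, Vu, and Wood \cite[Corollary 3.3]{BVW}, in the uniform form recorded in \cite[Theorem 2.3]{OW}, gives
\[
\sup_{z\in\mathbb{C}}\Prob(f(z)=0)\le\left(\frac{1}{\sqrt2}+o(1)\right)^n.
\]
All eigenvalues of $\mat M_n$ lie in $D_n$. Fix $c>0$, and take $M=n$, $\Omega=D_n$, and $k=\lfloor c\sqrt{n/\log n}\rfloor$. Then
\[
C(k,n)\le 8^k n^{k(k+1)/2}=\exp\big((c^2/2+o(1))n\big).
\]
By Theorem~\ref{thm:main}, the probability that $\mat M_n$ has an eigenvalue of algebraic degree at most $k$ is at most $(e^{c^2/2}/\sqrt2+o(1))^n$. This is exponentially small when $c<\sqrt{\log 2}$. The same calculation with \eqref{eq:OW} gives $e^{c^2}$ in place of $e^{c^2/2}$.

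\subsection{Random Eisenstein polynomials}

Let $M\ge 2k$, and let $E$ be the set of polynomials $z^k+a_1z^{k-1}+\dots+a_k$ with $a_j\equiv 2\pmod 4$ and $|a_j|\le M^j/k$ for all $j$. They are irreducible by Eisenstein's criterion. Their roots lie in $D_M$, since $\sum_j|a_j||z|^{-j}<1$ when $|z|>M$. For $x\ge2$, the interval $[-x,x]$ contains $2\lfloor(x+2)/4\rfloor\ge x/3$ integers congruent to $2$ modulo $4$, so
\[
|E|\ge(3k)^{-k}M^{k(k+1)/2}.
\]

Choose $g$ uniformly from $E$, and take $f(z)=z^{n-k}g(z)$ and $\Omega=D_M\setminus\{0\}$. Distinct members of $E$ have no common root, so we may take $p=1/|E|$. However, $f$ always has a root of degree $k$ in $\Omega$ and never has a root outside $D_M$. Hence any factor that can replace $C(k,M)$ in \eqref{eq:main} is at least $|E|$, and the exponent $k(k+1)/2$ is optimal. For precise asymptotics, as $M\to\infty$, for the number of monic integer polynomials of fixed degree with roots in a disk of radius $M$, see Akiyama and Peth\H{o} \cite{AP}.

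\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Let $G$ be the set of monic irreducible polynomials with integer coefficients that have degree at most $k$ and all roots in $D_M$.

\begin{lemma}[Counting bound]\label{lem:count}
We have $|G|\le C(k,M)$.
\end{lemma}

\begin{proof}
If $M<1$, the constant term of any $g\in G$ is an integer of absolute value less than $1$, so $g(z)=z$ by irreducibility. Now let $M\ge1$. For $g\in G$, write
\[
z^{k-\deg g}g(z)=z^k+a_1z^{k-1}+\dots+a_k=\prod_{i=1}^k(z-\alpha_i),
\]
so that $a_j\in\mathbb{Z}$ and $|\alpha_i|\le M$. This polynomial determines $g$: either it is $z^k$ and $g(z)=z$, or $g$ is its only monic irreducible factor other than $z$.

Take logarithms of formal power series in the identity
\[
1+a_1t+\dots+a_kt^k=\prod_{i=1}^k(1-\alpha_it).
\]
With $u=a_1t+\dots+a_kt^k$, the left side gives $u-u^2/2+u^3/3-\cdots$, and the coefficient of $t^j$ in $u^m$ involves only $a_1,\dots,a_{j-1}$ when $m\ge2$. Comparing coefficients of $t^j$ for $1\le j\le k$, we obtain
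\[
a_j+Q_j(a_1,\dots,a_{j-1})=-\frac1j\sum_{i=1}^k\alpha_i^j,
\]
where $Q_j$ is a rational polynomial that does not depend on $g$ (and $Q_1=0$). The right side has absolute value at most $kM^j/j$. So, once $a_1,\dots,a_{j-1}$ are chosen, the integer $a_j$ lies in a fixed interval of length $2kM^j/j$. Choosing $a_1,\dots,a_k$ in turn gives
\[
|G|\le\prod_{j=1}^k\left(\frac{2kM^j}{j}+1\right)
\le\prod_{j=1}^k\frac{2k+j}{j}\,M^j=C(k,M).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For each $g\in G$ that has a root in $\Omega$, fix one such root $w_g$. Suppose that all roots of $f$ lie in $D_M$ and that one of them, lying in $\Omega$, has degree at most $k$. Its minimal polynomial $g$ divides $f$, so $g\in G$ by Gauss's lemma, and $f(w_g)=0$. There are at most $C(k,M)$ points $w_g$, and each is a root of $f$ with probability at most $p$. The union bound gives \eqref{eq:main}.

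It remains to see that $C(k,M)$ is at most the quantities in \eqref{eq:OW}. For $M<1$ this is clear, as they are at least $1$. For $M\ge1$, we have $C(1,M)=3M$. If $k\ge2$, then $2k+1\le 1+k+k^2/2\le e^k$, so each of the $k$ factors $\frac{2k+j}{j}M^j$ of $C(k,M)$ is at most $(eM)^k$.
\end{proof}

\begin{remark}
If only \eqref{eq:OW} is wanted, even the logarithm can be skipped. For $M\ge1$, Vieta's formulas give $|a_j|\le\binom{k}{j}M^j\le 2^{k-1}M^k$, so each $a_j$ takes at most $(2^k+1)M^k$ values. This number is $3M$ for $k=1$, and it is at most $(eM)^k$ for $k\ge2$ because $2^2+1<e^2$.
\end{remark}

\end{document}
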